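\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{caption}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\e}{\mathrm{e}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}

\title{\textsc{Convex Polygons in Triangulations:\\ A Short Proof and a Tight Bound}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Dumitrescu and T\'oth that
every triangulation of $n$ points in the plane contains $O(1.5029^n)$ convex polygons.
It rests on one observation about intersections of convex polygons and on the
inequality $(xy+1)^2\leq (x^2+1)(y^2+1)$. With a little more counting, the same argument
shows that the maximum number of convex polygons is $\Theta(\beta^n)$,
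where $\beta=1.502836\ldots$ is the growth constant of the iteration $x\mapsto x^2+1$.
\end{abstract}

\section{Introduction} \label{sec:intro}

\paragraph{Convex polygons.}
Let $S$ be a set of $n\geq 3$ points in the plane, no three collinear.
A \emph{triangulation} $T$ of $S$ is a subdivision of the convex hull of $S$
into triangles by noncrossing segments, with vertex set $S$.
A \emph{convex polygon} in $T$ is a closed convex region bounded by a cycle of $T$.
Write $C(n)$ for the largest number of convex polygons that an $n$-vertex triangulation can have.

The problem of estimating $C(n)$ is due to van~Kreveld, L\"offler, and Pach~\cite{KLP12},
who obtained the bounds $\Omega(1.5028^n)$ and $O(1.62^n)$.
Dumitrescu and T\'oth~\cite{DT17} lowered the upper bound to $O(1.5029^n)$.
Their proof first transforms the triangulation into one whose vertices are in convex position,
and then passes from polygons to paths. The resulting recurrence is bounded by an
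induction with three cases, after a direct calculation for $2\leq n\leq 32$.

Both papers involve the sequence
\begin{equation}\label{eq:lambda}
\lambda_0=1, \qquad \lambda_{k+1}=\lambda_k^2+1 \quad (k\geq 0).
\end{equation}
We put
\begin{equation}\label{eq:beta}
\beta_k=(\lambda_k+1)^{1/2^k} \qquad\text{and}\qquad \beta=\inf_{k\geq 0}\beta_k;
\end{equation}
see Table~\ref{table}. As recalled in Section~\ref{sec:tight}, $\beta$ is
the known constant $\lim_{k\to\infty}\lambda_k^{1/2^k}=1.502836\ldots$ of~\cite{AS73}.

\begin{table}[ht]
\centering
\begin{tabular}{||c||c|c|c|c|c|c||} \hline
$k$ & 0 & 1 & 2 & 3 & 4 & 5\\ \hline
$\lambda_k$ & 1 & 2 & 5 & 26 & 677 & 458330\\ \hline
$\beta_k$ & 2 & $1.73205\ldots$ & $1.56508\ldots$ & $1.50980\ldots$
 & $1.50297\ldots$ & $1.50283\ldots$\\ \hline
\end{tabular}
\caption{The first terms of the sequences $\lambda_k$ and $\beta_k$.}
\label{table}
\end{table}

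\paragraph{Our results.}
In Section~\ref{sec:convex} we give a new proof of the upper bound of Dumitrescu and T\'oth,
in the following explicit form. The proof works directly in the given triangulation.
It needs no table of base cases and no comparison of the sizes of subproblems,
and its only numerical step is the inequality $\beta_5<1.50284$.

\begin{theorem}\label{thm:main}
For every $n\geq 3$, we have $C(n)\leq (2n-5)\,\beta^{n+1}$, where $\beta<1.50284$.
In particular, $C(n)=O(1.5029^n)$.
\end{theorem}

In Section~\ref{sec:tight}, which is not needed for Theorem~\ref{thm:main},
we remove the linear factor and so determine $C(n)$ up to a constant factor.

\begin{theorem}\label{thm:tight}
For every $n\geq 3$, we have $\e^{-2}\beta^{n-1}-1\leq C(n)\leq 74\,\beta^n$.
Thus $C(n)=\Theta(\beta^n)$.
\end{theorem}

\paragraph{Related work.}
We take two ideas from the papers above. Counting only the polygons around a fixed point,
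and then placing that point in each triangle in turn, goes back to~\cite{KLP12}.
Encoding a polygon by all the vertices it contains, including those in its interior,
is the basis of the reduction to convex position in~\cite{DT17}.
Our lower bound is the construction of~\cite{KLP12}, used with blocks of different sizes.

The recurrence that arises in~\cite{DT17} is, after a shift of the index,
$M(1)=1$ and $M(m)=1+\max_{0<i<m}M(i)\,M(m-i)$.
It had been solved earlier by de~Mier and Noy~\cite{MN12}, in their work on
cycles in outerplanar graphs. They identified an optimal $i$ for every $m$, and showed that
$\beta^{m-1/4}<M(m)<\beta^m$ for $m\geq 10$; see the account by Disanto and
Rosenberg~\cite[Sec.~4.2]{DR17}, and also Bui~\cite{Bui21}.
Combining their result with the two reductions in~\cite{DT17} gives $C(n)=O(n^2\beta^n)$,
so the base $\beta$ is already implicit in the literature.
In our proof, Lemma~\ref{lem:common} takes the place of both reductions,
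and Lemma~\ref{lem:h} takes the place of the analysis of the recurrence.
We are not aware of an earlier source for these two arguments,
or for the upper bound in Theorem~\ref{thm:tight}.

\section{Convex polygons in a triangulation} \label{sec:convex}

\paragraph{Section outline.}
We count the sets of vertices that convex polygons around a point $o$ can cut out
of a wedge with apex $o$. All nonempty sets of this kind have a vertex in common
(Subsection~\ref{subsec:common}). Splitting the wedge at that vertex bounds their number by an
expression of the form $xy+1$. We then construct functions that convert $xy+1$
into a product (Subsection~\ref{subsec:product}), and an induction finishes
the proof (Subsection~\ref{subsec:count}).

\subsection{A common vertex} \label{subsec:common}

Let $T$ be a triangulation of $S$. Fix a point $o$ that is on no line through two points of $S$,
and let $\K_o$ be the family of convex polygons in $T$ that contain $o$.
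Then $o$ is interior to every member of $\K_o$, and every ray from $o$ contains at most one point of $S$.

A \emph{wedge} is a set of the form
$$ W=\{o+r(\cos\theta,\sin\theta):\ r>0,\ \theta_1<\theta<\theta_2\},
\qquad\text{where } 0<\theta_2-\theta_1\leq 2\pi. $$
A \emph{trace} on $W$ is a set $K\cap S\cap W$ with $K\in\K_o$.

\begin{lemma}\label{lem:common}
If a wedge $W$ has a nonempty trace, then some point of $S\cap W$ belongs
to every nonempty trace on $W$.
\end{lemma}

\begin{proof}
Let $\F$ be the family of polygons in $\K_o$ whose trace on $W$ is nonempty,
and let $Q$ be their intersection. We must show that $Q$ contains a point of $S\cap W$.

The set $Q$ is compact and convex, with $o$ in its interior, so
$\gamma=\partial Q\cap W$ is a connected arc that meets every ray of $W$ exactly once.
Each point of $\gamma$ is on the boundary of a member of $\F$, and hence on an edge of $T$.
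If $\gamma$ contains a point of $S$, we are done.
Otherwise, since edges meet only at points of $S$, the arc $\gamma$ lies in the relative interior
of a single edge. Choose $K\in\F$ whose boundary meets $\gamma$.
Then $\partial K$ contains that entire edge, and so it contains $\gamma$.
Thus every ray of $W$ leaves $K$ and $Q$ at the same point, that is, $K\cap W=Q\cap W$.
As $K$ contains a point of $S\cap W$, so does $Q$.
\end{proof}

\subsection{From $xy+1$ to a product} \label{subsec:product}

Define functions $h_0,h_1,\ldots$ on $[1,\infty)$ by
$$ h_0(x)=x+1, \qquad h_{k+1}(x)=h_k(x^2+1). $$
In other words, $h_k$ applies the map $x\mapsto x^2+1$ a total of $k$ times, and then adds $1$.
Hence $h_k$ is increasing, and
\begin{equation}\label{eq:h}
h_k(x)\geq x^{2^k}, \qquad h_k(1)=\lambda_k+1=\beta_k^{2^k}.
\end{equation}

\begin{lemma}\label{lem:h}
For all $k\geq 0$ and $x,y\geq 1$, we have $h_k(xy+1)\leq h_k(x)\,h_k(y)$.
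\end{lemma}

\begin{proof}
For $k=0$, this says that $xy+2\leq (x+1)(y+1)$, which holds since $x+y\geq 1$.
Suppose that the lemma holds for $k$. By the Cauchy--Schwarz inequality,
$(xy+1)^2\leq (x^2+1)(y^2+1)$. Therefore
\begin{align*}
h_{k+1}(xy+1)=h_k\bigl((xy+1)^2+1\bigr)
&\leq h_k\bigl((x^2+1)(y^2+1)+1\bigr)\\
&\leq h_k(x^2+1)\,h_k(y^2+1)=h_{k+1}(x)\,h_{k+1}(y). \qedhere
\end{align*}
\end{proof}

\subsection{Counting the traces} \label{subsec:count}

For a wedge $W$, let $t(W)$ be one plus the number of nonempty traces on $W$.
In particular, $W$ has at most $t(W)$ traces.

\begin{lemma}\label{lem:wedge}
If a wedge $W$ contains $m$ points of $S$, then $t(W)\leq\beta^{m+1}$.
\end{lemma}

\begin{proof}
Fix $k\geq 0$. We show by induction on $m$ that
\begin{equation}\label{eq:induction}
h_k(t(W))\leq h_k(1)^{m+1}.
\end{equation}
This is clear if $t(W)=1$, which includes the case $m=0$.
Otherwise, let $p$ be a point given by Lemma~\ref{lem:common}.
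The ray $\overrightarrow{op}$ splits $W$ into two wedges $W_1$ and $W_2$
containing $m_1$ and $m_2$ points of $S$, where $m_1+m_2=m-1$.
Every nonempty trace on $W$ is the union of $\{p\}$, a trace on $W_1$, and a trace on $W_2$.
Hence $t(W)\leq t(W_1)\,t(W_2)+1$. By Lemma~\ref{lem:h} and the induction hypothesis,
$$ h_k(t(W))\leq h_k(t(W_1))\,h_k(t(W_2))\leq h_k(1)^{(m_1+1)+(m_2+1)}=h_k(1)^{m+1}, $$
which proves~\eqref{eq:induction}.
Now~\eqref{eq:h} and~\eqref{eq:induction} give $t(W)\leq\beta_k^{m+1}$,
and it remains to take the infimum over $k$.
\end{proof}

\begin{corollary}\label{cor:face}
Each triangle of $T$ is contained in at most $\beta^{n+1}$ convex polygons of $T$.
\end{corollary}

\begin{proof}
Choose $o$ inside the triangle, and let $W$ be the complement of a closed ray from $o$ that avoids $S$.
Then $W$ is a wedge containing $S$. Every $K\in\K_o$ is the convex hull of its
trace $K\cap S$, so $|\K_o|\leq t(W)\leq\beta^{n+1}$.
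\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
By Euler's formula, $T$ has at most $2n-5$ triangles, and every convex polygon in $T$
contains at least one of them. Corollary~\ref{cor:face} thus gives $C(n)\leq(2n-5)\,\beta^{n+1}$.
Finally, $\beta\leq\beta_5=458331^{1/32}<1.50284$ (Fact~\ref{fact:numeric} in
Appendix~\ref{sec:numeric}), and so $C(n)=O(n\cdot 1.50284^n)=O(1.5029^n)$.
\qed

\section{The order of magnitude} \label{sec:tight}

We first locate $\beta$ from below. Since
$\lambda_k^2\leq\lambda_{k+1}$ and $\lambda_{k+1}+1\leq(\lambda_k+1)^2$,
the sequence $\lambda_k^{1/2^k}$ is nondecreasing and the sequence $\beta_k$ is nonincreasing.
The ratio $\beta_k/\lambda_k^{1/2^k}$ is between $1$ and $2^{1/2^k}$, so both sequences
converge to $\beta$. In particular, $\beta\geq 26^{1/8}>3/2$.

The factor $2n-5$ in Theorem~\ref{thm:main} is wasteful because most polygons are
counted by many triangles.

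\paragraph{Proof of Theorem~\ref{thm:tight}.}
\emph{Upper bound.}
Call a convex polygon $K$ in $T$ \emph{small} if $|K\cap S|\leq n/8$, and \emph{large} otherwise.
Since $K\cap S$ determines $K$, and $8^{1/8}<4/3$, the number of small polygons is at most
$$ \sum_{j\leq n/8}\binom{n}{j}\leq 8^{n/8}\sum_{j=0}^n\binom{n}{j}8^{-j}
=\left(8^{1/8}\cdot\frac98\right)^n<\left(\frac32\right)^n<\beta^n. $$
Every point of $K\cap S$ is a corner of a triangle of $T$ contained in $K$,
so a large polygon contains more than $n/24$ triangles.
By Corollary~\ref{cor:face}, there are at most $2n\beta^{n+1}$ pairs consisting of
a triangle and a convex polygon containing it.
Hence there are at most $48\beta^{n+1}$ large polygons,
and $C(n)\leq(48\beta+1)\,\beta^n\leq 74\,\beta^n$.

\medskip
\emph{Lower bound.}
Place points $p_0,\ldots,p_{n-1}$ on a circle in this order, and write
$n-1=\sum_{k\in I}2^k$ in binary. Divide the interval $[0,n-1]$ into consecutive
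blocks of lengths $2^k$, $k\in I$. For each block $[a,b]$, draw the segment $p_ap_b$
and, if $b-a>1$, treat the two halves of the block in the same way.
These segments do not cross; extend them to a triangulation $T$.

Consider the paths with increasing indices that join the ends of a block along
the segments drawn for that block. Such a path is either a single segment or
the concatenation of paths for the two halves. By~\eqref{eq:lambda}, a block of
length $2^k$ has $\lambda_k$ of them. We thus obtain $\prod_{k\in I}\lambda_k$
paths from $p_0$ to $p_{n-1}$. With at most one exception (a path with one edge),
they form distinct convex polygons together with the hull edge $p_{n-1}p_0$.
Since $\lambda_{k+1}\geq 2\lambda_k$, we have $\lambda_k\geq 2^k$, and so
$\beta^{2^k}\leq\lambda_k+1\leq\lambda_k\exp(2^{-k})$. Consequently,
$$ C(n)+1\geq\prod_{k\in I}\lambda_k
\geq\beta^{n-1}\exp\Bigl(-\sum_{k\in I}2^{-k}\Bigr)\geq \e^{-2}\beta^{n-1}, $$
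which completes the proof.
\qed

\appendix

\section{Numeric calculation} \label{sec:numeric}

\begin{fact}\label{fact:numeric}
We have $1.50284^{32}>458331$.
\end{fact}

\begin{proof}
In the list
$$ 1.50284,\quad 2.258528,\quad 5.10094,\quad 26.0195,\quad 677.01,\quad 458331, $$
each number after the first is smaller than the square of its predecessor.
\end{proof}

\end{document}
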